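# Optimal Entrywise Sparsification of Numerically Sparse Matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** A matrix with few zeros can still behave like a sparse one. Its numerical sparsity $\mathsf{ns}(A)$, the largest value of $\|a\|_1^2/\|a\|_2^2$ over its rows and columns $a$, quantifies this. Braverman, Krauthgamer, Krishnan and Sapir showed that every $A\in\mathbb R^{m\times n}$, $m\ge n$, can be approximated within $\epsilon\|A\|_2$ in spectral norm using $O((s+\sqrt{sn})\log m)$ entries, where $s=\epsilon^{-2}\mathsf{ns}(A)\mathsf{sr}(A)$ and $\mathsf{sr}(A)$ is the stable rank. They left open the right bound for small stable rank.

We show that $O(s)$ entries suffice, with only $O(\epsilon^{-2}\mathsf{ns}(A))$ in each row and each column. Given an estimate of $\|A\|_2$, they can be found in expected time $O(\mathsf{nnz}(A))+\tilde O(s)$. We prove a lower bound that matches up to a constant factor throughout the range of the parameters. One ingredient is a nearly-linear-time algorithm that signs any graph of maximum degree $d$ with spectral norm $O(\sqrt d)$. As an application, we obtain faster approximate matrix multiplication.

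## 1 Introduction

The cost of many algorithms in linear algebra is governed by the number of non-zeros in the input. That number is fragile, since arbitrarily small noise makes a sparse matrix dense. A robust substitute is the *numerical sparsity* $\mathsf{ns}(a)=\|a\|_1^2/\|a\|_2^2$ of a non-zero vector [GS18]. Call the rows and columns of a matrix $A$ its *lines*, and let $\mathsf{ns}(A)$ be the largest numerical sparsity of a non-zero line.

To exploit numerical sparsity, one would like to replace $A$ by a truly sparse matrix, in the sense of Achlioptas and McSherry [AM07].

**Definition.** A matrix $\tilde A$ is an *$\epsilon$-spectral-norm approximation* of $A$ if $\|A-\tilde A\|_2\le\epsilon\|A\|_2$. It is a *reweighting* of $A$ if each $\tilde A_{ij}$ is a non-negative multiple of $A_{ij}$. A matrix with both properties is an *$\epsilon$-spectral-norm sparsifier*.

We write $A_i$ and $A^j$ for rows and columns, $\|A\|_1$ for the entrywise $\ell_1$ norm, $\mathsf{nnz}(A)$ for the number of non-zeros, and $\mathsf{sr}(A)=\|A\|_F^2/\|A\|_2^2$. For $A\in\mathbb R^{m\times n}$ we set $N=m+n$. The notation $\tilde O$ hides powers of $\log N$. "With high probability" means with probability $1-N^{-C}$ for any prescribed constant $C$. Matrices are stored as lists of non-zeros, empty lines are ignored, and real arithmetic, rounding and random sampling have unit cost.

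The best previous bound, due to Braverman, Krauthgamer, Krishnan and Sapir [BKKS21], is
$$O\big(\epsilon^{-2}\mathsf{ns}(A)\mathsf{sr}(A)\log m+\epsilon^{-1}\sqrt{\mathsf{ns}(A)\mathsf{sr}(A)\,n}\,\log m\big)\qquad(m\ge n).\tag{1}$$
They showed that it is tight up to logarithms when the stable rank is nearly full, and asked what happens when it is $o(n)$. We answer this question up to a constant factor.

### 1.1 Main Results

Our main theorem removes both the logarithm and the second term from (1), so the sparsity no longer depends on the dimensions.

**Theorem 1.** *There is an algorithm that, given $A\in\mathbb R^{m\times n}$, $\epsilon>0$ and a constant-factor estimate of $\|A\|_2$, computes with high probability an $\epsilon$-spectral-norm sparsifier $\tilde A$ such that*
$$\mathsf{nnz}(\tilde A)=O(s),\qquad s=\epsilon^{-2}\mathsf{ns}(A)\mathsf{sr}(A),$$
*and every line of $\tilde A$ has $O(\epsilon^{-2}\mathsf{ns}(A))$ non-zeros. Its expected running time is $O(\mathsf{nnz}(A))+\tilde O(\min\{s,\mathsf{nnz}(A)\})$.*

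The power method supplies the estimate in time $\tilde O(\mathsf{nnz}(A))$. The first stage of the algorithm already improves on (1), and takes linear time.

**Theorem 2.** *Given the same input, one can compute in expected time $O(\mathsf{nnz}(A))$, with high probability, an $\epsilon$-spectral-norm sparsifier with $O(s\log N)$ non-zeros in total and $O(\epsilon^{-2}\mathsf{ns}(A)\log N)$ in every line.*

We do not know whether the sparsity of Theorem 1 can be reached in time exactly $O(\mathsf{nnz}(A))$ when $\mathsf{nnz}(A)$ is within a polylogarithmic factor of $s$.

**Lower Bound.** Both sparsity bounds in Theorem 1 are optimal, even among approximations that are not reweightings.

**Theorem 3.** *Let $m\ge n$, $1\le k\le m$, $1\le r\le n$ and $0<\epsilon\le\frac12$. There is $A\in\mathbb R^{m\times n}$ with $\mathsf{ns}(A)=O(k)$ and $\mathsf{sr}(A)=O(r)$ such that every $\epsilon$-spectral-norm approximation of $A$ has at least $\frac1{20}\min\{mn,\epsilon^{-2}kr\}$ non-zeros, and has a column with at least $\frac1{10}\min\{m,\epsilon^{-2}k\}$ non-zeros.*

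The worst-case sparsity at numerical sparsity $O(k)$ and stable rank $O(r)$ is therefore $\Theta(\min\{mn,\epsilon^{-2}kr\})$.

**Graph Signings.** The bound on individual lines relies on the following result.

**Theorem 4.** *There is an algorithm that, given a graph with at most $N$ vertices, edge set $E$ and maximum degree at most $d$, assigns signs to the edges in expected time $\tilde O(|E|)$ so that, with high probability, the signed adjacency matrix has spectral norm $O(\sqrt d)$.*

### 1.2 Comparison to Previous Work

The table lists the known bounds for $n\times n$ matrices, with $k=\mathsf{ns}(A)$ and $r=\mathsf{sr}(A)$.

| Number of non-zeros | Reference | Remarks |
|---|---|---|
| $O(\epsilon^{-1}n\sqrt{kr})$ | [AHK06] | |
| $\tilde O(\epsilon^{-2}nr)$ | [AM07, DZ11] | |
| $O((\epsilon^{-2}kr+\epsilon^{-1}\sqrt{krn})\log n)$ | [BKKS21] | extends [AKL13] |
| $O(\epsilon^{-2}kn\log n)$ | [BKKS21] | sparse rows |
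| $O(\epsilon^{-2}kr)$ | Theorem 1 | sparse rows and columns |
| $\Omega(\epsilon^{-2}kn\log^{-4}\frac1\epsilon)$ | [BKKS21] | nearly full stable rank |
| $\Omega(\min\{n^2,\epsilon^{-2}kr\})$ | Theorem 3 | every stable rank |

The earlier schemes sample entries independently. Our first stage does too, with probabilities based on line $\ell_1$ norms as in [AKL13, BKKS21]. Like [DZ11], it first discards some entries, but it selects them by the norms of their lines. Some bias is needed for this gain, as explained in Section 2.4.

To remove the logarithm, we keep a sample only on columns where it is accurate, and resample the others. Such columns exist by Grothendieck–Pietsch factorization, an approach used by Tropp [Tro09] and, iteratively, by Le, Levina and Vershynin [LLV17]. The underlying $\infty\to2$ estimate is of the kind proved by Gittens and Tropp [GT09]. We find the columns with a filter modeled on robust mean estimation [DHL19].

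To bound individual lines, we round one binary digit at a time [LSV86] using graph signings, much as Bansal, Svensson and Trevisan [BST19] sparsify graphs. Bilu and Linial [BL06] obtained signings of norm $O(\sqrt{d\log^3d})$, and norm $O(\sqrt d)$ is achievable by Marcus, Spielman and Srivastava [MSS15]. Polynomial-time algorithms were found recently [EJ26, JSS26]. Their constants are much better than ours, but I am not aware of an earlier nearly-linear-time algorithm. Our proof combines Beck's shattering method [Bec91], level decompositions in the spirit of [BL06, Lat24], and a Gaussian comparison due to van Handel [vH17].

### 1.3 An Application of Spectral-Norm Sparsification

Controlling the total sparsity and the line sparsity together speeds up approximate matrix multiplication.

**Theorem 5.** *Given $A\in\mathbb R^{m\times n}$, $B\in\mathbb R^{n\times p}$, $0<\epsilon<1$ and constant-factor estimates of $\|A\|_2$ and $\|B\|_2$, one can compute with high probability a matrix within spectral distance $\epsilon\|A\|_2\|B\|_2$ of $AB$, in expected time*
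$$O\big(\mathsf{nnz}(A)+\mathsf{nnz}(B)+\epsilon^{-4}\mathsf{ns}(A)\mathsf{ns}(B)\min\{\mathsf{sr}(A),\mathsf{sr}(B)\}\log^2(m+n+p)\big).$$

The corresponding term in [BKKS21] is $\tilde O(\epsilon^{-6}\mathsf{ns}(A)\mathsf{ns}(B)\sqrt{\mathsf{sr}(A)\mathsf{sr}(B)})$.

## 2 Spectral-Norm Sparsification

This section proves Theorems 1–3, assuming Theorem 4, which is proved in Section 3. For a matrix $B$, let $\rho(B)$ be the largest $\ell_1$ norm of a line, let $w_{ij}(B)=\|B_i\|_1+\|B^j\|_1$, and let
$$\Phi(B)=\sum_i\|B_i\|_1^2+\sum_j\|B^j\|_1^2=\sum_{i,j}|B_{ij}|\,w_{ij}(B).$$
We use the standard bound $\|B\|_2\le\rho(B)$. The definition of numerical sparsity gives
$$\rho(A)^2\le\mathsf{ns}(A)\|A\|_2^2,\qquad\Phi(A)\le2\,\mathsf{ns}(A)\|A\|_F^2.\tag{2}$$

The algorithm has three stages, each with constant additive error. In the first two lemmas, $\rho=\rho(A)>1$, $\Phi=\Phi(A)$, and $L$ is a large constant multiple of $\log N$.

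**Lemma 2.1.** *In expected time $O(\mathsf{nnz}(A))$ one can compute a reweighting $B$ of $A$ whose entries are integer multiples of a number $u\ge1/(4L\rho)$, such that*
$$\mathsf{nnz}(B)\le12L\Phi,\quad\|B\|_1\le6\Phi,\quad\Phi(B)\le12\Phi,\quad\rho(B)\le2\rho,\tag{3}$$
*and $\|A-B\|_2\le2$ with high probability.*

**Lemma 2.2.** *Given $B$ as in Lemma 2.1, one can compute in expected time $\tilde O(\mathsf{nnz}(B))$ a reweighting $B'$ with $O(\rho^2)$ non-zeros per line and $\Phi(B')=O(\Phi)$, such that $\|B-B'\|_2=O(1)$ with high probability.*

**Lemma 2.3.** *Given any matrix $B$, one can compute in expected time $\tilde O(\mathsf{nnz}(B))$ a reweighting $B'$ with $\mathsf{nnz}(B')\le20\Phi(B)$, such that $\|B-B'\|_2=O(1)$ with high probability.*

**Proof of Theorems 1 and 2.** Let $K$ be a constant bounding the sum of the three errors. Use the estimate to rescale $A$ so that $K\le\epsilon\|A\|_2=O(K)$. By (2), $\rho^2=O(\epsilon^{-2}\mathsf{ns}(A))$ and $\Phi=O(s)$. If $\rho\le1$, output zero.

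Otherwise, the matrix of Lemma 2.1 has at most $2\rho/u\le8L\rho^2$ non-zeros per line, which gives Theorem 2. For Theorem 1, apply the three lemmas in order. No stage enlarges the support, so the last stage preserves the line bound. The last two stages act on at most $\min\{12L\Phi,\mathsf{nnz}(A)\}$ entries. ∎

### 2.1 A Linear-Time Sampling Scheme

We need the following case of the matrix Bernstein inequality.

**Fact 2.4** ([Tro12, Theorem 1.6]). *Let $X$ have independent mean-zero entries bounded by $R$, whose variances sum to at most $\sigma^2$ along each line. Then $\Pr[\|X\|_2\ge t]\le N\exp\big(-\frac{t^2/2}{\sigma^2+Rt/3}\big)$.*

**Proof of Lemma 2.1.** Write $w_{ij}=w_{ij}(A)$. The algorithm is as follows.

1. Set to zero every entry with $w_{ij}\le1$.
2. For each remaining entry, let $u_{ij}$ be the largest integer power of two not exceeding $1/(Lw_{ij})$. Independently round $A_{ij}$ to one of the two adjacent multiples of $u_{ij}$, preserving its mean.
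3. Repeat step 2 from scratch until (3) holds.

Since $w_{ij}\le2\rho$, every $u_{ij}$ is a multiple of the largest power of two $u\le1/(2L\rho)$. The matrix of discarded entries has all line norms at most $1$, hence spectral norm at most $1$.

Each rounding error is at most $u_{ij}\le1/L$, and has variance at most $u_{ij}|A_{ij}|\le|A_{ij}|/(Lw_{ij})$. These variances sum to at most $1/L$ along each line. By Fact 2.4, the matrix of rounding errors has norm at most $1$ except with probability $Ne^{-3L/8}$. The scalar Bernstein inequality gives $\rho(B)\le\rho+1$ with the same failure probability.

Summing over the entries with $w_{ij}>1$,
$$\mathbb E\,\mathsf{nnz}(B)\le\sum\frac{|A_{ij}|}{u_{ij}}\le2L\Phi,\qquad\mathbb E\|B\|_1=\sum|A_{ij}|\le\Phi,$$
$$\mathbb E\,\Phi(B)\le\Phi+2\sum\operatorname{Var}(B_{ij})\le2\Phi.$$
By Markov's inequality, a trial satisfies (3) with probability at least $1/3$. Conditioning on (3) therefore at most triples the failure probability. ∎

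### 2.2 Bounding the Sparsity of Every Line

**Fact 2.5** (Moser–Tardos [MT10]). *Consider events determined by independent variables. Suppose each shares variables with at most $\Delta$ others and has probability at most $x(1-x)^\Delta$, where $0<x<1$. Resampling the variables of occurring events until none occurs takes at most $x/(1-x)$ resamplings per event in expectation.*

**Proof of Lemma 2.2.** Let $\kappa$ be a large constant. We modify $B$ in steps indexed by $v=u,2u,4u,\dots$, as long as $v\le1/(\kappa\rho)$. Before step $v$, the entries of $B$ will be multiples of $v$, with $\rho(B)\le4\rho$ and $\|B\|_1\le6\Phi$.

The odd multiples of $v$ form a bipartite graph on the rows and columns. It has at most $6\Phi/v$ edges, and its degrees are at most $d:=4\rho/v\ge4\kappa\rho^2$. Theorem 4 gives a matrix $S$ with entries $\pm1$ on these edges and zero elsewhere, such that $\|S\|_2=O(\sqrt d)$ with high probability. Put $T_{ij}=S_{ij}\operatorname{sgn}(B_{ij})$.

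Negating lines of $S$ does not change its norm. We use this freedom to ensure that
$$\text{each line of $T$ with $f$ non-zeros has sum at most $\sqrt{8f\log d}$ in absolute value.}\tag{4}$$
Multiply the columns by random signs. By Hoeffding's inequality, a row violates (4) with probability at most $2d^{-4}$, and it shares variables with at most $d^2$ other rows. Fact 2.5 applies with $x=d^{-3}$. Each resampling costs $O(d^2)$, so all rows satisfy (4) after expected linear time. Treat the columns in the same way by negating rows, which leaves the absolute row sums unchanged. Finally, negate $S$ if necessary so that $\sum T_{ij}\le0$.

Now replace $B$ by $B+vS$. All entries become multiples of $2v$. Each $|B_{ij}|$ changes by exactly $vT_{ij}$, and no sign is reversed. Thus $\|B\|_1$ does not increase, and the step has the following effects.

- The matrix moves by $O(v\sqrt d)=O(\sqrt{\rho v})$ in spectral norm.
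- By (4), each line norm changes by at most $v\sqrt{8d\log d}=4\rho\sqrt{8\log d/d}$.
- The quantity $\sqrt{\Phi(B)}$ is the Euclidean norm of the vector of line norms. By (4) and $v\le2/\sqrt d$, it changes by at most $v\sqrt{8\log d\cdot12\Phi/v}=O(\sqrt\Phi\,d^{-1/4}\sqrt{\log d})$.

The value $d$ halves at each step and stays at least $4\kappa$. For large $\kappa$, the three bounds therefore sum over all steps to $O(1)$, at most $2\rho$, and $O(\sqrt\Phi)$, respectively. In particular, the invariant $\rho(B)\le4\rho$ is maintained.

After $O(\log L)$ steps, all entries are multiples of a number exceeding $1/(\kappa\rho)$. Each line then has at most $4\kappa\rho^2$ non-zeros. ∎

### 2.3 Bounding the Total Sparsity

For a set $U$ of columns, let $X_U$ denote $X$ with all other columns set to zero. We use two facts.

**Fact 2.6** (Grothendieck–Pietsch; see [LLV17, Theorem 3.1]). *For every real matrix $Y$ there is a probability vector $\mu$ such that $\|Yx\|_2^2\le\frac\pi2\|Y\|_{\infty\to2}^2\sum_j\mu_jx_j^2$ for all $x$.*

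**Fact 2.7.** *If $M\succeq0$, $p\ge1$, and $M'$ is the principal submatrix of $M$ on $U$, then $\operatorname{tr}(M')^p\le\sum_{j\in U}(M^p)_{jj}$.*

Fact 2.7 follows by summing Jensen's inequality $(z^\top Mz)^p\le z^\top M^pz$ over an orthonormal eigenbasis of $M'$.

Give the columns costs $c_j>0$ that sum to $1$. We first show that the norm of a random matrix can be controlled by deleting a cheap set of columns.

**Lemma 2.8.** *Let $X$ have independent mean-zero entries whose variances sum to at most $\sigma^2$ along each line. With probability at least $0.9$, there is a column set $U^*$ with $\|X_{U^*}\|_2\le500\sigma$ whose complement costs at most $1/160$.*

**Proof.** Let $Y=X\operatorname{diag}(\sqrt{c_j})$, so that $\|Y\|_{\infty\to2}=\sup_{\|y\|_2\le1}\sum_j\sqrt{c_j}\,|\langle y,X^j\rangle|$. For fixed $y$, Cauchy–Schwarz bounds the mean of this sum by
$$\Big(\sum_j\mathbb E\langle y,X^j\rangle^2\Big)^{1/2}=\Big(\sum_iy_i^2\sum_j\operatorname{Var}X_{ij}\Big)^{1/2}\le\sigma.$$
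The columns are independent. Symmetrization and the contraction principle [BLM13, Chapter 11] give, with independent random signs $\xi_j$,
$$\mathbb E\|Y\|_{\infty\to2}\le\sigma+2\,\mathbb E\Big\|\sum_j\xi_j\sqrt{c_j}X^j\Big\|_2\le\sigma+2\Big(\sum_jc_j\,\mathbb E\|X^j\|_2^2\Big)^{1/2}\le3\sigma.$$
Hence $\|Y\|_{\infty\to2}\le30\sigma$ with probability at least $0.9$.

Take $\mu$ from Fact 2.6 and let $U^*=\{j:\mu_j\le160c_j\}$. Its complement costs at most $1/160$. For $z$ supported on $U^*$, substituting $x_j=z_j/\sqrt{c_j}$ gives $\|Xz\|_2^2\le\frac\pi2(30\sigma)^2\cdot160\|z\|_2^2\le(500\sigma)^2\|z\|_2^2$. ∎

The next lemma makes this algorithmic.

**Lemma 2.9.** *Given $B\ne0$ and $\sigma>0$, one can find in expected time $\tilde O(\mathsf{nnz}(B))$ a column set $U$ and a reweighting $\tilde B$ of $B_U$ such that*
$$\mathsf{nnz}(\tilde B)\le10\Phi(B)/\sigma^2,\qquad\Phi(B-B_U)\le\Phi(B)/8,$$
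*and $\|\tilde B-B_U\|_2\le2000\sigma$ with high probability.*

**Proof.** Write $w_{ij}=w_{ij}(B)$, and give column $j$ the cost $c_j=\sum_i|B_{ij}|w_{ij}/\Phi(B)$. If the complement of $U$ costs at most $1/8$, then $\Phi(B-B_U)\le\Phi(B)/8$, because deleting columns cannot increase $w_{ij}$.

Form $\hat B$ by keeping each entry independently with probability $p_{ij}=\min\{1,|B_{ij}|w_{ij}/\sigma^2\}$ and dividing it by $p_{ij}$. Let $X=\hat B-B$. Then $\operatorname{Var}X_{ij}\le\sigma^2|B_{ij}|/w_{ij}$, so Lemma 2.8 applies. Together with Markov's inequality, it shows that with probability at least $0.7$,
$$\mathsf{nnz}(\hat B)\le10\Phi(B)/\sigma^2,\qquad\|X\|_F^2\le10N\sigma^2,\qquad U^*\text{ exists}.\tag{5}$$

Let $\Lambda=8(500\sigma)^2$, and let $p=O(\log N)$ be an even integer with $2^p\ge2N$. Start with $U$ containing all columns, and repeat the following round.

1. Put $M=X_U^\top X_U$ and $\tau_j=(M^p)_{jj}=\|M^{p/2}e_j\|_2^2$. Compute estimates $\tilde\tau_j\in[\tau_j,2\tau_j]$, and let $T=\sum_j\tilde\tau_j$.
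2. If $T\le2N\Lambda^p$, stop.
3. Choose $\theta>0$ with $\sum_j\min\{\tilde\tau_j,\theta c_j\}=T/2$. Delete each $j\in U$ with probability $\min\{1,\tilde\tau_j/(\theta c_j)\}$.

The estimates are obtained by applying $M^{p/2}$ to $O(\log N)$ Gaussian vectors. By the Johnson–Lindenstrauss lemma they are accurate with high probability, and we analyze the process up to the first inaccurate round. Each round takes time $\tilde O(\mathsf{nnz}(B))$.

*The error.* If the process stops, then $\operatorname{tr}M^p\le2N\Lambda^p$. Hence $\|X_U\|_2^2\le2\Lambda=(2000\sigma)^2$.

*The number of rounds.* In a round that does not stop, $\operatorname{tr}M^p\ge T/2>N\Lambda^p$. The columns with $\tilde\tau_j\ge\theta c_j$ are surely deleted. Their estimates sum to at least $T/2$, so their true values $\tau_j$ sum to at least $\frac14\operatorname{tr}M^p$. By Fact 2.7, $\operatorname{tr}M^p$ shrinks by a factor $3/4$. Under (5) it is initially at most $(10N\sigma^2)^p$, so there are $O(\log^2N)$ rounds.

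*The deleted cost.* Assume (5). In a round that does not stop, Hölder's inequality and $\operatorname{tr}M^p>N\Lambda^p$ give $\operatorname{tr}M^{p-1}\le\Lambda^{-1}\operatorname{tr}M^p$. Therefore
$$\sum_{j\in U\cap U^*}\tau_j=\operatorname{tr}\big[(X_UX_U^\top)^{p-1}X_{U\cap U^*}X_{U\cap U^*}^\top\big]\le\frac\Lambda8\operatorname{tr}M^{p-1}\le\frac T8.$$
The expected cost deleted in the round is $T/(2\theta)$, of which at most $T/(4\theta)$ lies in $U^*$. Summing over the rounds, the expected deleted cost is at most twice the cost of the complement of $U^*$, hence at most $1/80$. It exceeds $1/8$ with probability at most $0.1$.

Restart with a new sample if the round limit is exceeded, $\hat B$ has too many non-zeros, or the deleted cost exceeds $1/8$. Each trial succeeds with probability at least $1/2$. Output $U$ and $\tilde B=\hat B_U$. ∎

**Proof of Lemma 2.3.** If $\Phi(B)\ge\mathsf{nnz}(B)$, return $B$. Otherwise $\Phi(B)\le N^2$. Let $B^{(0)}=B$. For $t=0,1,\dots$, apply Lemma 2.9 to $B^{(t)}$ with $\sigma=2^{-t}$, and let $B^{(t+1)}$ consist of the deleted columns.

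Since $\Phi(B^{(t)})\le8^{-t}\Phi(B)$, after $O(\log N)$ steps the remainder has Frobenius norm at most $1$, and we discard it. The outputs occupy disjoint columns. Their sum has at most $10\sum_t4^t8^{-t}\Phi(B)=20\Phi(B)$ non-zeros, and its error is at most $1+2000\sum_t2^{-t}$. ∎

### 2.4 Lower Bounds

As in [BKKS21], we use Hadamard matrices. Our construction takes a flat matrix that is hard to sparsify, and enlarges a few entries to make its lines numerically sparse.

**Proof of Theorem 3.** Let $a$ be the largest power of two not exceeding $\min\{m,\epsilon^{-2}k\}$. Let $b$ be the largest power of two not exceeding $\min\{n,\epsilon^{-2}kr/a\}$. Then $b\ge1$ and $a\ge k/2$. Since $r\le n$, we also have
$$ab\ge\tfrac14\min\{mn,\epsilon^{-2}kr\}.$$

Put $\mu=\max\{a,b\}\le m$ and $\nu=\min\{a,b\}$. Let $T$ consist of the first $b$ columns of $I_{\mu/a}\otimes H_a$, where $H_a$ is a Hadamard matrix. It has $a$ non-zeros per column and $\nu$ per row, and $\|T\|_2=\sqrt a$.

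Let $P$, $D$ and $E$ be the restrictions of $T$ to the positions $i\equiv j\pmod b$, $i=j$, and $(1,1)$, respectively. The matrix $P$ has one non-zero per row and $\mu/b=a/\nu$ per column. Define
$$A=tT+hD+h'P+E,\qquad t=\frac{4\epsilon}{\sqrt a},\quad h=\frac\epsilon4\sqrt{\frac ak}\le\frac14,\quad h'=\frac{h\nu}a,$$
and pad it with zeros to size $m\times n$. The four summands agree in sign, and $ta=16\sqrt k\,h$.

*Numerical sparsity.* In a non-zero row, the entry in the support of $P$ has magnitude at least $h'$. The other entries have $\ell_1$ norm at most $t\nu=16\sqrt k\,h'$. In a non-zero column, the diagonal entry has magnitude at least $h$, and the others have $\ell_1$ norm at most $ta+h$. Hence $\mathsf{ns}(A)\le(2+16\sqrt k)^2=O(k)$.

*Stable rank.* The columns of $h'P$ have disjoint supports and Euclidean norm at most $h$. Thus $1\le\|A\|_2\le4\epsilon+2h+1\le3.5$. Using $\epsilon^2b\le2r$ and $h^2b\le r/16$,
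$$\|A\|_F\le4\epsilon\sqrt b+2h\sqrt b+1\le8\sqrt r.$$
So $\mathsf{sr}(A)\le64r$.

*Sparsity of an approximation.* Each of the first $b$ columns of $A$ has $a$ entries of magnitude at least $t$. If $\tilde A$ has at most $a/5$ non-zeros in one of these columns, then
$$\|A-\tilde A\|_2^2\ge\tfrac45at^2=12.8\epsilon^2>\epsilon^2\|A\|_2^2.$$
Hence an $\epsilon$-spectral-norm approximation has more than $a/5$ non-zeros in each of them, which proves both bounds. ∎

**Remark.** An unbiased estimator that always meets the error bound cannot avoid the second term of (1). Let $k$ be a power of two dividing $n$, suppose $\epsilon^{-2}kr\le n$, and take $A=[1]\oplus\alpha(I_{n/k}\otimes H_k)$ with $\alpha=\sqrt{r/(nk)}\le\epsilon$. Then $\|A\|_2=1$, $\mathsf{ns}(A)=k$ and $\mathsf{sr}(A)=r+1$. Each of the $nk$ small entries has an estimate bounded by $2\epsilon$, which must be non-zero with probability at least $\alpha/(2\epsilon)$. The expected sparsity is thus at least $\sqrt{krn}/(2\epsilon)$.

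## 3 Signing Graphs in Nearly-Linear Time

This section proves Theorem 4. Splitting the adjacency matrix into its two triangles reduces the problem to bipartite graphs, at the cost of a factor $2$. We call the two sides rows and columns, discard isolated vertices, and identify a signing with its signed biadjacency matrix. We use three known results.

**Fact 3.1** ([MSS15]). *Every bipartite graph of maximum degree at most $d$ has a signing of norm at most $2\sqrt d$.*

**Fact 3.2** ([BvH16, Theorem 3.1 and Corollary 3.2]). *A uniformly random signing $X$ satisfies $\mathbb E\|X\|_2=O(\sqrt d+\sqrt{\log N})$.*

**Fact 3.3** ([BLM13, Theorem 6.10]). *A convex $\beta$-Lipschitz function $F$ of independent random signs satisfies $\Pr[F\ge\mathbb EF+\lambda]\le e^{-\lambda^2/(8\beta^2)}$.*

The main step is to sign everything outside a family of small components.

**Lemma 3.4.** *In time $\tilde O(|E|)$ one can sign a subset of the edges so that, with high probability, the signed part has norm $O(\sqrt d)$ and every connected component of the unsigned edges has $O(\log^5N)$ vertices.*

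**Proof of Theorem 4.** Apply Lemma 3.4. If a component that is too large remains, sign it arbitrarily; this is part of the failure event. Apply the lemma again to each component, with $N$ replaced by the bound on its size, and then a third time to each new component. In these two phases, check the conclusions exactly and repeat on failure. This costs $\operatorname{polylog}N$ per component in expectation.

The remaining components have $O((\log\log\log N)^5)$ vertices, so each has only $O(\log N)$ signings. Exhaustive search finds the signing of Fact 3.1. The components within each of the four phases are vertex-disjoint, so each phase contributes $O(\sqrt d)$ to the norm. ∎

It remains to prove Lemma 3.4. Let $d_0$ be a large constant. If $d\le d_0$, any signing works. If $d\ge\log N$, a random signing works by Facts 3.2 and 3.3. Assume from now on that $d_0<d<\log N$, and let $X$ be a uniformly random signing. Note that $\|X\|_2\le d$.

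### 3.1 Witnesses

Write $i\sim j$ for adjacency and $\Gamma(\cdot)$ for neighborhoods. For a vector $\phi$ on the columns, put $a_i(\phi)=(\sum_{j\sim i}\phi_j^2)^{1/2}$. A *witness* is a pair $(I,\phi)$, where $I$ is a non-empty set of rows, called *centers*, $\phi$ is supported on $\Gamma(I)$, and
$$\|\phi\|_2^2\ge|I|,\qquad\max_ia_i(\phi)^2\le\sqrt d,\qquad\|X\phi\|_2\ge12\sqrt d\,\|\phi\|_2.\tag{6}$$
We show that witnesses are rare, and that any vector stretched too much by $X$ reveals some.

**Lemma 3.5.** *A fixed set $I$ of $t$ rows is the center set of a witness with probability at most $e^{-t\sqrt d/8}$.*

**Proof.** Restrict attention to the at most $dt$ columns in $\Gamma(I)$ and the at most $d^2t$ rows adjacent to them. Let $\mathcal K$ be the set of pairs $(y,\phi)$ on these rows and columns with
$$\|y\|_2^2\le t,\qquad\|\phi\|_2^2\le t,\qquad y_i^2\le\sqrt d\ \text{ and }\ a_i(\phi)^2\le\sqrt d\ \text{ for all }i.$$
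In particular, $\phi_j^2\le\sqrt d$. Let $F=\sup_{\mathcal K}y^\top X\phi$.

Given a witness, scale $\phi$ down to $\|\phi\|_2^2=t$ and set $y=\sqrt t\,X\phi/\|X\phi\|_2$. Since $|(X\phi)_i|\le\sqrt d\,a_i(\phi)$, the pair lies in $\mathcal K$. Hence $F\ge12t\sqrt d$.

The function $F$ is convex in the signs, and its squared Lipschitz constant is at most $\sup_{\mathcal K}\sum_iy_i^2a_i(\phi)^2\le t\sqrt d$. By Fact 3.3, it suffices to show $\mathbb EF\le11t\sqrt d$. By Jensen's inequality, $\mathbb EF\le\sqrt{\pi/2}\,\mathbb E\sup_{\mathcal K}Z$, where $Z=\sum_{i\sim j}g_{ij}y_i\phi_j$ has independent standard Gaussian coefficients.

We bound the increments of $Z$ following [vH17, Section 4]. Write $a_i=a_i(\phi)$ and $b_j=(\sum_{i\sim j}y_i^2)^{1/2}$, and use primes for a second pair. The identity $2(y_i\phi_j-y_i'\phi_j')=(y_i-y_i')(\phi_j+\phi_j')+(y_i+y_i')(\phi_j-\phi_j')$ gives
$$\mathbb E(Z-Z')^2\le\tfrac12\sum_i(y_i-y_i')^2(a_i+a_i')^2+\tfrac12\sum_j(\phi_j-\phi_j')^2(b_j+b_j')^2.$$
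Squaring the same identity for real numbers $y,a,y',a'$ gives
$$(y-y')^2(a+a')^2\le4(ya-y'a')^2-2(y^2-y'^2)(a^2-a'^2).$$
Consequently,
$$\mathbb E(Z-Z')^2\le2\sum_i(y_ia_i-y_i'a_i')^2+2\sum_j(\phi_jb_j-\phi_j'b_j')^2-2Q,$$
where $Q=\sum_i(y_i^2-y_i'^2)(a_i^2-a_i'^2)=\sum_j(\phi_j^2-\phi_j'^2)(b_j^2-b_j'^2)$. Moreover,
$$-2Q\le\sum_j\big[\sqrt d\,(\phi_j^2-\phi_j'^2)^2+d^{-1/2}(b_j^2-b_j'^2)^2\big].$$
The increments of $Z$ are therefore dominated by those of
$$\bar Z=\sqrt2\sum_ig_iy_ia_i+\sqrt2\sum_j\bar g_j\phi_jb_j+d^{1/4}\sum_jh_j\phi_j^2+d^{-1/4}\sum_j\bar h_jb_j^2,$$
where $g_i,\bar g_j,h_j,\bar h_j$ are independent standard Gaussians. The Sudakov–Fernique inequality [BLM13, Theorem 13.3] gives $\mathbb E\sup Z\le\mathbb E\sup\bar Z$.

Use $2g_iy_ia_i\le\sqrt d\,y_i^2+g_i^2a_i^2/\sqrt d$ in the first sum, and the analogous bound in the second. This yields $\bar Z\le\sqrt2\,t\sqrt d+\sum_j\phi_j^2W_j+\sum_iy_i^2W_i'$, where
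$$W_j=\frac1{\sqrt{2d}}\sum_{i\sim j}g_i^2+d^{1/4}h_j,\qquad W_i'=\frac1{\sqrt{2d}}\sum_{j\sim i}\bar g_j^2+d^{-1/4}\sum_{j\sim i}\bar h_j.$$
Each such variable $W$ satisfies $\mathbb Ee^W\le(1-\sqrt{2/d})^{-d/2}e^{\sqrt d/2}\le e^{2\sqrt d}$, and so $\mathbb E(W-3\sqrt d)_+\le e^{-\sqrt d}$. There are at most $2d^2t$ of them. Their coefficients are at most $\sqrt d$ and sum to at most $2t$. Hence
$$\mathbb E\sup\bar Z\le(\sqrt2+6)t\sqrt d+2d^{5/2}te^{-\sqrt d}\le8t\sqrt d,$$
and $\mathbb EF\le11t\sqrt d$. ∎

**Lemma 3.6.** *Given $\psi\ne0$ with $\|X\psi\|_2^2\ge1200d\|\psi\|_2^2$, one can find in time $\tilde O(|E|)$ a family of witnesses with the following properties.*

1. *Each vector is a multiple of a restriction of $\psi$, and each center is adjacent to the support of its vector.*
2. *Each center set is connected by hops of length at most $4$, and different center sets are at distance more than $4$.*
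3. *Together, the supports carry an $\Omega(1/\log^2N)$ fraction of $\|\psi\|_2^2$.*

**Proof.** The *mass* of a column set is the sum of $\psi_j^2$ over it. Repeatedly choose the row whose unassigned neighbors have the largest mass, and assign those neighbors to it as a *star*. Stop when no mass remains. The masses of successive stars are non-increasing.

Level $\ell\in\mathbb Z$ consists of the stars with mass in $[d^{\ell/2},d^{(\ell+1)/2})$. Let $I_\ell$ be their centers, and let $\psi^\ell$ be the restriction of $\psi$ to them. All columns of a level are unassigned when its first star is chosen. The greedy rule thus gives
$$\|\psi^\ell\|_2^2\ge d^{\ell/2}|I_\ell|,\qquad a_i(\psi^\ell)^2\le d^{(\ell+1)/2}\quad\text{for all }i.\tag{7}$$

Distant levels are nearly orthogonal. Indeed, $X\psi^\ell$ has norm at most $d\|\psi^\ell\|_2$ and at most $d^2|I_\ell|$ non-zeros, while each entry of $X\psi^{\ell'}$ has magnitude at most $d^{1/2+(\ell'+1)/4}$. By (7),
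$$|\langle X\psi^\ell,X\psi^{\ell'}\rangle|\le d^{11/4-(\ell-\ell')/4}\|\psi^\ell\|_2^2.$$
Summed over $\ell'=\ell-8,\ell-16,\dots$, this is at most $2d\|\psi^\ell\|_2^2$. Grouping the levels by residue modulo $8$, we obtain
$$\|X\psi\|_2^2\le8\sum_\ell\|X\psi^\ell\|_2^2+32d\|\psi\|_2^2.$$
Hence $\sum_\ell\|X\psi^\ell\|_2^2\ge146d\|\psi\|_2^2$.

Split each $I_\ell$ into clusters, the connected components under hops of length at most $4$, and split $\psi^\ell$ accordingly. Within a level, the images of these pieces under $X$ have disjoint supports. After scaling by $d^{-\ell/4}$, each piece satisfies the first two conditions of (6) with its cluster as center set.

The pieces that fail the third condition contribute at most $144d\|\psi\|_2^2$ to $\sum_\ell\|X\psi^\ell\|_2^2$. Since $\|X\|_2\le d$, the pieces that give witnesses have total mass at least $2\|\psi\|_2^2/d$.

The levels with $d^{(\ell+1)/2}\le\|\psi\|_2^2/(dN)$ have total mass at most $\|\psi\|_2^2/d$, and only $O(\log N)$ other levels are non-empty. So the witnesses of some single level have mass $\Omega(\|\psi\|_2^2/(d\log N))$. Output these. The stars can be built with a heap, and the clusters with searches of depth $4$. As $d<\log N$, this takes time $\tilde O(|E|)$. ∎

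### 3.2 Proof of Lemma 3.4

Start with $U$ containing all columns. Let $q$ be a large constant multiple of $\log N$, and perform $O(\log^5N)$ rounds as follows.

1. Put $M=X_U^\top X_U$ and $\psi=M^qg$, for a fresh standard Gaussian vector $g$.
2. If $\psi$ satisfies the hypothesis of Lemma 3.6, compute the witnesses, and delete from $U$ every column within distance $3$ of one of their centers.

Output the signs $X_U$. The running time is $\tilde O(|E|)$.

*The norm.* Suppose $\|M\|_2\ge2400d$ at the start of a round, and let $\tau_j=(M^{2q})_{jj}$, so that $\psi_j\sim\mathcal N(0,\tau_j)$. With probability at least $1/20$, all of the following hold:
$$\|\psi\|_2^2\ge\tfrac12\operatorname{tr}M^{2q},\qquad\psi^\top M\psi\ge\tfrac12\|M\|_2\|\psi\|_2^2,\qquad\psi_j^2\le O(\log N)\,\tau_j\ \text{ for all }j.$$
The first has probability at least $1/12$ by the Paley–Zygmund inequality. The other two each have probability at least $0.99$, by the usual analysis of the power method and by Gaussian tail bounds.

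In this event Lemma 3.6 applies, and the deleted columns carry an $\Omega(1/\log^3N)$ fraction of $\sum_j\tau_j$. By Fact 2.7, $\operatorname{tr}M^{2q}$ decreases by this fraction. The trace never increases, is initially at most $Nd^{4q}$, and exceeds $1$ while $\|M\|_2\ge2400d$. By a Chernoff bound, $O(\log^5N)$ rounds suffice to reach $\|X_U\|_2\le50\sqrt d$ with high probability.

*The components.* No row is adjacent to the supports of two different witnesses. Within a round, this follows from property 2 of Lemma 3.6. Across rounds, it holds because every column sharing a row with an earlier support has been deleted. By property 1, the center sets are also disjoint. Taking unions of center sets and sums of vectors therefore preserves (6).

Join two centers, from any rounds, if their distance is at most $8$. Each component of the resulting graph is a union of center sets, so it is itself the center set of a witness. There are at most $N(ed^9)^t$ sets of $t$ rows that are connected in this sense. For large $d_0$ we have $ed^9e^{-\sqrt d/8}\le1/2$. By Lemma 3.5 and a union bound, with high probability every component has $O(\log N)$ centers.

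The unsigned edges are those incident to deleted columns. Two deleted columns that share a row have centers at distance at most $8$. Thus each component of unsigned edges lies within distance $4$ of a single component of centers, and has $O(d^4\log N)=O(\log^5N)$ vertices. ∎

## 4 Application: Approximate Matrix Multiplication

**Proof of Theorem 5.** Apply Theorem 2 to $A$ and $B$ with parameter $\epsilon/3$, using $m+n+p$ in place of $N$, and output the exact product $\tilde A\tilde B$. With high probability,
$$\|AB-\tilde A\tilde B\|_2\le\|A-\tilde A\|_2\|B\|_2+\|\tilde A\|_2\|B-\tilde B\|_2\le\epsilon\|A\|_2\|B\|_2.$$
Computing the product as $\sum_i\tilde A^i\tilde B_i$ takes time proportional to
$$\sum_i\mathsf{nnz}(\tilde A^i)\,\mathsf{nnz}(\tilde B_i)\le\min\Big\{\mathsf{nnz}(\tilde A)\max_i\mathsf{nnz}(\tilde B_i),\ \mathsf{nnz}(\tilde B)\max_i\mathsf{nnz}(\tilde A^i)\Big\}.$$
The two sparsity bounds of Theorem 2 give the stated running time. ∎
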